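\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm_main}{Theorem~\ref{thm:main}}
\newtheorem*{prop_deletion}{Proposition~\ref{prop:deletion}}
\newtheorem*{qstn}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ntns}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{{\R X_\varepsilon}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\lk}{lk}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}

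\title{Telescopes, Gray codes, and universality for T-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Viro's combinatorial patchworking reaches every compact affine isotopy type. Each compact smooth hypersurface of $\R^n$ is isotopic to the whole of a convex T-hypersurface, in projective space or in any other non-singular projective toric variety of dimension $n$. The degree can be taken proportional to the ratio between the diameter of the hypersurface and its reach, which is optimal. The triangulations are not primitive, and in general they cannot be. The proof encodes the hypersurface in one orthant and uses Gray codes to make the contributions of all the other orthants collapsible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq 2$, and let $P\subset\R^n$ be a lattice polytope of dimension $n$ whose toric variety $Y$ is non-singular. The real locus $Y(\R)$ is homeomorphic to a space $\R P$ assembled from $2^n$ copies of $P$, which we call the orthants. A lattice triangulation $K$ of $P$ and a distribution of signs $\varepsilon$ on its vertices determine a piecewise-linear hypersurface $\X$ of $\R P$, called a T-hypersurface. If $K$ is convex, we say that $\X$ is convex. It is then isotopic to the real locus of a non-singular algebraic hypersurface with Newton polytope $P$, by a theorem of O.~Viro; \textit{cf.} \cite{Vir} and \cite[Chapter~11]{GKZ}. We use the term T-hypersurface in its original sense, so $K$ is not assumed to be primitive.

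Most of what is known about the topology of $\X$ concerns primitive triangulations and takes the form of restrictions. B.~Bertrand \cite{Ber} proved that the Euler characteristic of $\X$ is the signature of the complex hypersurface. A.~Renaudineau and K.~Shaw \cite{RS} bounded its Betti numbers by Hodge numbers, by means of a spectral sequence that was extended to non-convex triangulations in \cite{BLR}. J.~Chenal \cite{Che} proved a Poincar\'e duality for this spectral sequence and related its degeneracy to a real Lefschetz property. Much less is known for arbitrary triangulations, apart from bounds on Betti numbers such as those of I.~Itenberg and E.~Shustin \cite{IS} and of A.~Demory \cite{Dem}.

These results all bear on the problem of knowing which isotopy types the construction can reach, a problem raised for curves by I.~Itenberg and O.~Viro \cite{IV}. In a fixed degree, some algebraic curves are out of reach of primitive patchworking; \textit{cf.} \cite{Ite} and \cite{Gei}. Here we leave the degree free.

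\begin{qstn}
Which hypersurfaces are isotopic to a T-hypersurface of some degree?
\end{qstn}

For algebraic hypersurfaces, the corresponding question goes back to H.~Seifert \cite{Sei}. Every compact smooth hypersurface of $\R^n$ is isotopic to an algebraic one, and A.~Lerario and M.~Stecconi \cite{LS} bounded the degree that is needed in terms of the reach. The proofs approximate a smooth equation by a polynomial, and they give no reason for this polynomial to lie near a tropical limit.

\subsubsection*{Universality} We answer the question for all compact hypersurfaces of $\R^n$. We regard such a hypersurface as a subset of $\R P$ by placing a small homothetic copy of it in the interior of $P$. Isotopies are ambient and topological.

\begin{thm_main}[Universality]
There is a constant $C$, depending only on $P$, with the following property. Let $M\subset\R^n$ be a non-empty compact smooth hypersurface without boundary, contained in a ball of radius $R$ and of reach at least $\rho$. For every even integer $d\geq CR/\rho$, there are a convex lattice triangulation of\, $dP$ and a sign distribution $\varepsilon$ such that $\X$ is isotopic to $M$.
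\end{thm_main}

The hypersurface $M$ may be disconnected and arbitrarily knotted. When $P$ is the standard simplex, $d$ is the degree of the projective hypersurface. The order $R/\rho$ cannot be lowered; see Proposition~\ref{prop:optimal}.

The content of the theorem is that the \emph{whole} of $\X$ is isotopic to $M$. It is well known that one obtains $M$ in the positive orthant by sampling the sign of an equation of $M$ on a fine grid; \textit{cf.} \cite{BW}. However, the other orthants are then determined, and they cannot be empty: a simplex that meets $\X$ in one orthant meets it in at least half of them. If all vertices are even, one gets $2^n$ copies of $M$. With other parities, one gets mixtures of $M$ with periodic patterns. We will build a triangulation for which the contents of the $2^n-1$ other orthants, intricate as they are, can be retracted like the fingers of a glove.

\subsubsection*{Colours and telescopes} The sign of a vertex of $K$, seen as a function of the orthant $\ell\in\F_2^n$, is an affine function. We call it the colour of the vertex. Since $K$ need not be primitive, the colours can be prescribed freely (Proposition~\ref{prop:realisation}). We treat the last coordinate as time. In each orthant, the positive vertices then describe a sequence of polyhedra of $\R^{n-1}$, and $\X$ bounds a regular neighbourhood of the union of the mapping telescopes of these sequences.

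If a sequence grows from a point to a ball and shrinks back to the point, its telescope is collapsible, however complicated its terms may be. This observation is related to \cite[Proposition~7.1]{Che}, which concerns a suspension whose apexes have opposite signs. We call a sequence of colourings \emph{silent} if, in every orthant but the positive one, it consists of steps of this kind and of collapses; see Definition~\ref{dfn:programme}. Adding simplices in the positive orthant is easily done silently. The difficulty is to remove them.

\subsubsection*{Switches and Gray codes} To remove a simplex, we install near its barycentre a cluster of $n$ vertices, called a switch, with colours that single out the positive orthant. The colours of a switch can only be changed while some orthants pass through the full ball and through the point, each exactly once. These orthants see different sign patterns on the switch. A Gray code, which visits every pattern exactly once, serves all of them simultaneously. This gives our main technical statement, whose notation is introduced in Section~\ref{sec:gray}.

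\begin{prop_deletion}[Silent deletion]
Let $\Gamma'\subset\Gamma$ be two subcomplexes of\, $F_0$ that contain $o$ and are contained in $\{o\}\cup[2,m-2]^{n-1}$. There is a silent programme from $\one_\Gamma$ to $\one_{\Gamma'}$ along which the sets $S^0$ decrease, and whose length is bounded in terms of $n$ only.
\end{prop_deletion}

\subsubsection*{Scope} Theorem~\ref{thm:main} is false for primitive triangulations. For instance, by \cite{Ber}, a primitive T-surface of degree $d$ in projective $3$-space has Euler characteristic $(4d-d^3)/3$, so it is never a sphere. On the other hand, in a cube we only need simplices of diameter bounded in terms of $n$; see Remark~\ref{rem:bounded}. We do not decide whether primitive triangulations suffice when $n$ is even, and we do not treat hypersurfaces that cannot be isotoped into an affine chart.

\section{Basic objects and notation}

\begin{ntns}
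We assume that the origin is a vertex of $P$, and that the edges of $P$ at this vertex lie on the positive coordinate half-axes. The facets of $P$ that miss the origin are its \emph{far facets}. For $\ell\in\F_2^n$, we denote by $s_\ell$ the symmetry $x\mapsto((-1)^{\ell_i}x_i)_{i}$ of $\R^n$, and we denote by $\xi_1,\ldots,\xi_n$ the coordinate forms of $\F_2^n$.

Simplicial complexes are linearly embedded in Euclidean spaces, and we often identify them with their supports. If $S$ is a set of vertices of a complex $L$, then $L[S]$ is the subcomplex of the simplices having all their vertices in $S$. Subcomplexes of this form are called \emph{full}. Every subcomplex becomes full after a barycentric subdivision, and a full subcomplex remains full in every subdivision.
\end{ntns}

The space $\R P$ is obtained from $\bigcup_\ell s_\ell(P)\subset\R^n$ by identifications between copies of the far facets. The complement of these copies is a star-shaped open subset of $\R^n$ and an open subset of $\R P$. We call it the \emph{affine chart}.

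\begin{dfn}\label{dfn:T}
A \emph{colour} is an affine function $\F_2^n\to\F_2$. Let $K$ be a triangulation of $P$ with vertices in $\Z^n$, and let $\varepsilon$ be a function from its vertices to $\F_2$. The colour of a vertex $p$ is
\begin{equation*}
\varphi_p\colon\ell\longmapsto\varepsilon(p)+\langle p,\ell\rangle .
\end{equation*}
The point $s_\ell(p)$ is \emph{positive} if $\varphi_p(\ell)=1$, and \emph{negative} otherwise. On each $s_\ell(P)$, consider the function that is affine on the simplices of $s_\ell(K)$, equal to $1$ at the positive vertices and to $-1$ at the negative ones. The \emph{T-hypersurface} $\X$ is the image in $\R P$ of the union of the zero sets of these functions.
\end{dfn}

A triangulation of a convex set is \emph{convex} if there are heights $\nu(p)$ on its vertices whose piecewise-affine extension is strictly convex across every \emph{wall}, \textit{i.e.}~every interior simplex of codimension $1$. In that case, Viro's theorem states that, for small $\tau>0$, the polynomial $\sum_p(-1)^{\varepsilon(p)}\tau^{\nu(p)}x^p$ defines a non-singular hypersurface of $Y$ whose real locus is isotopic to $\X$.

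We write $A\searrow B$ when the compact polyhedron $A$ collapses to $B$, and we say that $A$ is collapsible when it collapses to a point. We will use the following standard facts; \textit{cf.} \cite[Chapter~3]{RoS}.

\begin{prop}\label{prop:PL}\leavevmode
\begin{enumerate}
\item\label{PL:nbhd} Let $L$ triangulate a compact polyhedron of\, $\R^n$, and let $g$ be affine on its simplices, non-zero at its vertices and negative on its frontier. Then $\{g\geq0\}$ is a regular neighbourhood of the full subcomplex on the vertices where $g>0$.
\item\label{PL:unique} If $A\searrow B$ in an open subset $U$ of\, $\R^n$, then the regular neighbourhoods of $A$ and $B$ in $U$ are isotopic, by an isotopy with compact support. If\, $U$ is connected, so are any two orientation-preserving PL embeddings of the $n$-cube in $U$.
\item\label{PL:collapse} Cones and PL balls are collapsible, and so is the join of a collapsible polyhedron with any polyhedron. If the link of a vertex $v$ in $L[S]$ is collapsible, then $L[S]\searrow L[S\setminus\{v\}]$. If $B\subset A$, then $A\times[0,1]\searrow(A\times\{1\})\cup(B\times[0,1])$.
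\item\label{PL:ball} A PL sphere minus an open simplex of top dimension is a PL ball. If a PL $k$-ball $B$ lies in the interior of a $k$-simplex $\sigma$, then $\sigma$ minus the interior of $B$ is a collar of $\partial\sigma$, hence collapses to $\partial\sigma$.
\end{enumerate}
\end{prop}

We now describe the triangulations on which we will work.

\begin{dfn}
A locally finite triangulation of $\R^k$ is \emph{periodically convex} if it has rational vertices, is invariant under $\Z^k$, and is convex with heights of the form $q+\eta$, where $q$ is a quadratic form and $\eta$ is $\Z^k$-periodic.
\end{dfn}

An integral translation changes such heights by an affine function. Hence, convexity amounts to finitely many strict inequalities, one for each orbit of walls.

\begin{dfn}
We denote by $F_0$ the triangulation of $\R^{n-1}$ cut out by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$. We fix a linear form $\theta$ that is injective on $\Q^{n-1}$, and we order the rational points by their images under $\theta$. If $F$ is a subdivision of $F_0$ with rational vertices, the \emph{staircase triangulation} $K_F$ of $\R^{n-1}\times\R$ has maximal simplices
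\begin{equation*}
\big[(v_1,t),\ldots,(v_j,t),(v_j,t+1),\ldots,(v_n,t+1)\big],
\end{equation*}
where $t\in\Z$, $1\leq j\leq n$, and $v_1<\cdots<v_n$ span a simplex of $F$.
\end{dfn}

To \emph{star} a simplex means to perform the stellar subdivision at its barycentre.

\begin{lem}\label{lem:convex}\leavevmode
\begin{enumerate}
\item The triangulation $F_0$ is periodically convex.
\item Periodic convexity is preserved by starring a periodic family of simplices no two of which lie in a common simplex. In particular, it is preserved by barycentric subdivision.
\item If $F$ is periodically convex, then so is $K_F$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first point, take $q=\sum_ix_i^2+\sum_{i<j}(x_i-x_j)^2$. For the second, give the new vertices the interpolated heights minus a small $\delta>0$. The walls contained in old walls remain strictly convex, and the new walls become so; \textit{cf.} \cite[Section~4.3]{DRS}. A barycentric subdivision is a sequence of such operations, one for each dimension in decreasing order.

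For the third point, let $\nu$ be heights for $F$, and give $(v,t)$ the height $\nu(v)+t^2-\delta\,\theta(v)t$. For small $\delta>0$, these heights are strictly convex across the walls between two prisms $\sigma\times[t,t+1]$. Across the wall between the simplices of indices $j$ and $j+1$ of one prism, the convexity inequality reads $\delta(\theta(v_{j+1})-\theta(v_j))>0$.
\end{proof}

\begin{prop}[Realisation of colours]\label{prop:realisation}
Let $F$ be a periodically convex subdivision of\, $F_0$. There is an integer $c>0$ with the following property. Let $m,T\geq1$ be integers and $B=[0,m]^{n-1}\times[0,T]$. Assign a colour to each vertex of $K_F$ in $B$, the colours on $\partial B$ being constant functions. Then there are a convex lattice triangulation of $cB$, a sign distribution, and a colour-preserving simplicial isomorphism from $K_F|_B$ to this triangulation which equals $p\mapsto cp$ on $\partial B$.
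\end{prop}

\begin{proof}
Write the colour of $p$ as $\ell\mapsto\varepsilon(p)+\langle\pi(p),\ell\rangle$ with $\pi(p)\in\{0,1\}^n$. We choose $c$ such that $cp\in2\Z^n$ for every vertex $p$ of $K_F$. Then the lattice point $cp+\pi(p)$, endowed with the sign $\varepsilon(p)$, has the required colour.

Let $h$ be the piecewise-affine map that sends $p$ to $p+\pi(p)/c$. It is the identity on $\partial B$. There are finitely many orbits of simplices, so, if $c$ is large in terms of $F$, the differential of $h$ is everywhere within $\frac12$ of the identity. Since $B$ is convex, $h$ is then injective, hence a homeomorphism of $B$.

Let $q+\eta$ be heights for $K_F$, and give $h(p)$ the height $q(h(p))+\eta(p)$. Strict convexity across the image of a wall is an open condition on the displacements of $n+2$ vertices, and it holds when they vanish. This condition only depends on the orbit of the wall. Therefore, it holds for all walls once $c$ is large in terms of $F$.
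\end{proof}

\section{Telescopes}

\begin{dfn}
A \emph{zigzag} is a sequence $(A_t)_{0\leq t\leq T}$ of compact polyhedra of $\R^{n-1}$ in which, of any two consecutive terms, one contains the other. Its \emph{telescope} is
\begin{equation*}
\Tel(A_t)\coloneqq\bigcup_{t=0}^TA_t\times\{t\}\;\cup\;\bigcup_{t=0}^{T-1}(A_t\cap A_{t+1})\times[t,t+1].
\end{equation*}
The step from $A_t$ to $A_{t+1}$ is \emph{ascending} if $A_t\subset A_{t+1}$ or $A_t\searrow A_{t+1}$. It is \emph{descending} if the reverse step is ascending. A zigzag is ascending, or descending, if all its steps are.
\end{dfn}

Note that a step is both ascending and descending when the larger of its two terms collapses to the smaller one.

\begin{lem}\label{lem:staircase}
Let $F$ be a subdivision of\, $F_0$ with rational vertices, and let $S_0,\ldots,S_T$ be finite sets of vertices such that $(F[S_t])$ is a zigzag. Let $S=\bigcup_tS_t\times\{t\}$. Then $K_F[S]\searrow\Tel(F[S_t])$.
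\end{lem}

\begin{proof}
The two complexes agree on the hyperplanes of integral time, so we may treat each slab $\R^{n-1}\times[t,t+1]$ separately. Up to reversing both time and the order, we assume that $S_t\subset S_{t+1}$.

A simplex of $K_F[S]$ in the slab is a pair $(\alpha,\beta)$, where $\alpha\subset S_t$ is its set of bottom vertices, $\beta\subset S_{t+1}$ is its set of top vertices, $\alpha\cup\beta$ spans a simplex of $F$, and $\max\alpha\leq\min\beta$. It lies outside the telescope if and only if $\alpha\neq\varnothing$ and $\beta\not\subset S_t$. These simplices are matched in pairs: a lower member $(\alpha,\beta)$ with $\max\alpha\notin\beta$, and an upper member $(\alpha,\beta\cup\{\max\alpha\})$.

We remove the pairs by decreasing dimension and, within one dimension, by decreasing cardinality of $\alpha$. Apart from its partner, a simplex having the lower member $(\alpha,\beta)$ as a facet is either a lower member, or is $(\alpha\cup\{\min\beta\},\beta)$. In both cases, it belongs to a pair that has been removed earlier. Hence, each removal is an elementary collapse.
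\end{proof}

\begin{lem}\label{lem:ascending}
If $(A_t)_{0\leq t\leq T}$ is ascending and $A_0\subset A_t$ for all $t$, then
\begin{equation*}
\Tel(A_t)\searrow\big(A_0\times[0,T]\big)\cup\big(A_T\times\{T\}\big).
\end{equation*}
\end{lem}

\begin{proof}
Assume that the part of the telescope before time $t$ has been reduced to $A_0\times[0,t]$. If $A_t\searrow A_{t+1}$, we collapse $A_t\times\{t\}$ to $A_{t+1}\times\{t\}$. In all cases, the slice at time $t$ is now $A\coloneqq A_t\cap A_{t+1}$. We then collapse $A\times[t,t+1]$ to $(A\times\{t+1\})\cup(A_0\times[t,t+1])$, and continue by induction.
\end{proof}

\begin{dfn}\label{dfn:silent}
Let $D\subset\R^{n-1}$ be a polyhedron that collapses to a point $o$. A \emph{reset} is a descending zigzag from $D$ to $\{o\}$. A zigzag is \emph{silent} if all its terms contain $o$ and it is a concatenation of ascending steps and resets.
\end{dfn}

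\begin{cor}\label{cor:silent}
If a silent zigzag $(A_t)_{0\leq t\leq T}$ satisfies $A_0=\{o\}$ and $A_T\searrow\{o\}$, then its telescope collapses to $\{o\}\times[0,T]$.
\end{cor}

\begin{proof}
The zigzag consists of resets and of ascending zigzags that start at $\{o\}$ and end at $D$ or at $A_T$. We apply Lemma~\ref{lem:ascending} to the latter, and to the resets read backwards. What remains is $\{o\}\times[0,T]$ together with horizontal copies of $D$ and $A_T$, which collapse onto this segment.
\end{proof}

Every smooth hypersurface can be described by a telescope. Recall that the \emph{reach} of $M$ is the supremum of the numbers $r$ such that every point at distance less than $r$ from $M$ has a unique nearest point on $M$; \textit{cf.} \cite{Fed}. The next proof adapts the usual argument of piecewise-linear approximation; \textit{cf.} \cite{BW}.

\begin{prop}\label{prop:smooth}
There is a constant $\rho_0$, depending only on $n$, with the following property. Let $M\subset(2,m-2)^n$ be a compact smooth hypersurface without boundary, of reach at least $\rho_0$, that avoids $\Z^n$. Then there is a zigzag $(\Gamma_t)_{0\leq t\leq2m}$ of subcomplexes of\, $F_0$, contained in $[2,m-2]^{n-1}$ and with $\Gamma_0=\varnothing$, such that $M$ is isotopic to the boundary of a regular neighbourhood of\, $\Tel(\Gamma_t)$.
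\end{prop}

\begin{proof}
Let $W$ be the compact region whose boundary is $M$, and let $f$ be the signed distance to $M$, positive in the interior of $W$. On $\{|f|\leq\rho_0/2\}$, the function $f$ is smooth, its gradient is the unit field tangent to the normal segments of $M$, and its Hessian has norm at most $2/\rho_0$. We set
\begin{equation*}
S_{2j}\coloneqq\{v\in\Z^{n-1}\mid f(v,j)>0\},\qquad S_{2j+1}\coloneqq S_{2j}\cap S_{2j+2},\qquad\Gamma_t\coloneqq F_0[S_t].
\end{equation*}
We move the vertices of $K_{F_0}$ in $[0,m]^{n-1}\times[0,2m]$ vertically. The vertex $(v,2j)$ goes to $(v,j)$. The vertex $(v,2j+1)$ goes to a point $(v,s)$ with $j<s<j+1$, at which $f$ is positive if $v\in S_{2j+1}$ and negative otherwise. Such a point exists near one of the ends of the interval. Every maximal simplex has a vertical edge, so this defines a PL homeomorphism onto $[0,m]^n$ that is increasing on vertical lines. Let $K'$ be the image triangulation, and let $g$ be the piecewise-affine function on $K'$ that agrees with $f$ at the vertices. By Proposition~\ref{prop:PL} and Lemma~\ref{lem:staircase}, the set $\{g\geq0\}$ is isotopic to a regular neighbourhood of $\Tel(\Gamma_t)$.

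The simplices of $K'$ have diameter at most $\sqrt n$, so $|f-g|\leq\sqrt n$. We take $\rho_0>4\sqrt n$. Then $f$ and $g$ have the same sign outside $\{|f|<\rho_0/4\}$. Let $x$ satisfy $|f(x)|\leq\rho_0/4$, let $\sigma$ be a maximal simplex containing $x$, and let $w\coloneqq\nabla(g|_\sigma)-\nabla f(x)$. For every edge vector $e$ of $\sigma$, we have
\begin{equation*}
|\langle w,e\rangle|\leq\frac{2\sqrt n}{\rho_0}\,|e|.
\end{equation*}
The vertical edge shows that the last coordinate of $w$ is $O(1/\rho_0)$. The other edges project onto the edges of a maximal simplex of $F_0$, among which are the vectors of the standard basis. Hence, all the coordinates of $w$ are $O(1/\rho_0)$, with constants depending only on $n$.

For large $\rho_0$, we get $|w|<1$, so $g$ is strictly increasing along the normal segments in $\{|f|\leq\rho_0/4\}$. Thus, $\{g=0\}$ is the graph of a continuous section of the normal bundle of $M$, and sliding along the normal segments gives the isotopy.
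\end{proof}

\section{Switches}

\begin{dfn}
Let $\sigma=[u_0,\ldots,u_k]$ be a simplex of a complex, with $k\geq1$. Its \emph{octahedral subdivision} consists in starring $\sigma$, which creates a vertex $x_0$, and then, for $i=0,\ldots,k-1$, in starring the edge $[x_i,u_i]$, which creates a vertex $x_{i+1}$. We call $x_0,\ldots,x_k$ the \emph{inner vertices}. If $k=0$, nothing is subdivided, and the inner vertex is $x_0=u_0$.
\end{dfn}

\begin{lem}\label{lem:octahedron}
If $k\geq1$, the simplices that subdivide $\sigma$ are spanned by the subsets of $\{x_0,u_0,\ldots,x_k,u_k\}$ that contain no pair $\{x_i,u_i\}$, with the exception of $\{u_0,\ldots,u_k\}$.
\end{lem}

\begin{proof}
Add an abstract copy of $\sigma$ to the subdivision in order to obtain a sphere. After the first starring, this sphere is $\partial[x_0,u_0,\ldots,u_k]$. Starring $[x_0,u_0]$ turns it into the join $\partial[x_0,u_0]*\partial[x_1,u_1,\ldots,u_k]$. By induction, we end with the join of all the $\partial[x_i,u_i]$.
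\end{proof}

\begin{dfn}
Let $\alpha*\beta$ be a maximal simplex of a triangulation of $\R^{n-1}$, where $\alpha=[u_0,\ldots,u_a]$, $\beta=[w_1,\ldots,w_b]$, and $a+b=n-1$. We allow $b=0$. We subdivide $\alpha$ and $\beta$ octahedrally, with inner vertices $x_0,\ldots,x_a$ and $y_1,\ldots,y_b$, respectively. The set $Z$ of these $n$ vertices is called a \emph{switch}.
\end{dfn}

A switch spans a simplex. Let $\Lambda$ be the sphere obtained from the original link of $\alpha$ by subdividing its top simplex $\beta$. If $b\geq1$, let $\Sigma$ be the sphere obtained from the original link of $\beta$ by subdividing its top simplex $\alpha$. By Lemma~\ref{lem:octahedron}, we have
\begin{equation}\label{eq:links}
\lk(x_i)=\Big(\mathop{*}_{k\neq i}\partial[x_k,u_k]\Big)*\Lambda\quad\text{and}\quad\lk(y_j)=\Big(\mathop{*}_{k\neq j}\partial[y_k,w_k]\Big)*\Sigma .
\end{equation}
A \emph{neighbour} of the switch is a vertex outside $Z$ that is adjacent to a vertex of $Z$.

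\begin{lem}\label{lem:switch}
Let $Z$ be a switch of a triangulation $F$, let $S$ be a set of vertices, and let $z\in Z\cap S$. The link of $z$ in $F[S]$ is collapsible in each of the following cases.
\begin{enumerate}
\item\label{sw:full} The set $S$ contains all the neighbours of $Z$, and $Z\not\subset S$.
\item\label{sw:empty} The set $S$ contains no neighbour of $Z$, and $Z\cap S\neq\{z\}$.
\item\label{sw:cut} We have $z=x_0$. The set $S$ contains $u_1,\ldots,u_a$, and the only vertices of $\Lambda$ that it may contain are the $y_j$. Moreover, $S$ misses some $x_i$ or contains some $y_j$.
\end{enumerate}
\end{lem}

\begin{proof}
In case~\eqref{sw:full}, we may assume by symmetry that $z=x_i$. If $S$ misses some $x_k$, the link is a cone with apex $u_k$, by \eqref{eq:links}. Otherwise, $S$ misses some $y_j$, and it suffices to show that $\Lambda[S]$ is collapsible. We delete the remaining vertices $y_k$ from $\Lambda[S]$ one at a time. Their links are cones with apex $w_j$, so these deletions are collapses. We are left with the original link of $\alpha$ minus the open simplex $\beta$, which is a ball.

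In case~\eqref{sw:empty}, the link is a non-empty face of the simplex spanned by $Z$.

In case~\eqref{sw:cut}, if $S$ misses $x_i$, the link is a cone with apex $u_i$. If $S$ contains some $y_j$, the factor $\Lambda[S]$ is a non-empty simplex, and the link is again a cone.
\end{proof}

\begin{prop}\label{prop:F}
There is a periodically convex subdivision $F$ of\, $F_0$ in which every subcomplex of\, $F_0$ is full, and which has a switch $Z_\sigma$ for each simplex $\sigma$ of\, $F_0$, with the following properties.
\begin{enumerate}
\item\label{F:alpha} The simplex $\alpha$ of $Z_\sigma$ has the dimension of $\sigma$ and lies in its relative interior.
\item\label{F:far} The sets made of a switch $Z_\sigma$ and its neighbours are pairwise disjoint and have diameter less than $1$.
\item\label{F:link} If $\sigma$ is a maximal simplex of a subcomplex $\Gamma$ of\, $F_0$, the sphere $\Lambda$ of $Z_\sigma$ is disjoint from~$\Gamma$.
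\end{enumerate}
\end{prop}

\begin{proof}
Let $F_1$ be an iterated barycentric subdivision of $F_0$. For each $\sigma$, we choose, in a periodic way, a simplex $\alpha\subset\sigma$ of $F_1$ that has the dimension of $\sigma$ and contains its barycentre, and a maximal simplex $\alpha*\beta$ of $F_1$. Let $N_\sigma$ be the union of the simplices that meet $\alpha*\beta$. If $F_1$ is fine enough, $\alpha$ lies in the relative interior of $\sigma$, and the sets $N_\sigma$ are pairwise disjoint and have diameter less than $1$.

We obtain $F$ by performing the octahedral subdivisions. Those attached to $\sigma$ only affect $N_\sigma$, and they preserve periodic convexity by Lemma~\ref{lem:convex}. This proves the first two points. For the last one, $\Gamma$ is full in $F_1$ and $\alpha$ is one of its maximal simplices. Hence, no vertex of the link of $\alpha$ in $F_1$ lies in $\Gamma$, and this link is disjoint from $\Gamma$.
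\end{proof}

\section{Gray codes and silent deletion}\label{sec:gray}

\begin{ntns}
We fix a triangulation $F$ as in Proposition~\ref{prop:F}. It only depends on $n$. Let $m\geq5$ be an integer, let $o$ be the origin of $\R^{n-1}$, and let $D$ be the union of the cube $[1,m-1]^{n-1}$ with the edge from $o$ to $(1,\ldots,1)$. It is a subcomplex of $F_0$ that collapses to $o$. We use this pair $(D,o)$ in Definition~\ref{dfn:silent}.
\end{ntns}

\begin{dfn}\label{dfn:programme}
A \emph{state} $\varphi$ assigns a colour $\varphi_v$ to each vertex $v$ of $F$, with $\varphi_o=1$, and $\varphi_v=0$ outside $D$. For $\ell\in\F_2^n$, we set
\begin{equation*}
S^\ell(\varphi)\coloneqq\{v\mid\varphi_v(\ell)=1\}.
\end{equation*}
If $\Gamma$ is a subcomplex of $F_0$ with $o\in\Gamma\subset D$, we denote by $\one_\Gamma$ the state with colour $1$ on $\Gamma$ and $0$ elsewhere. A \emph{programme} is a finite sequence of states such that the complexes $F[S^\ell]$ form a zigzag for every $\ell$. It is \emph{silent} if this zigzag is silent for every $\ell\neq0$.
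\end{dfn}

By fullness, $F[S^\ell(\one_\Gamma)]=\Gamma$ for all $\ell$. Silent programmes can be concatenated, and a step during which all the sets $S^\ell$ increase is silent. In particular, if $\Gamma'\subset\Gamma$, then the single step from $\one_{\Gamma'}$ to $\one_\Gamma$ is silent. Our goal is to go in the opposite direction.

Let $\mathcal A$ be a non-empty set of $a$-simplices of $F_0$ contained in $[2,m-2]^{n-1}$. We say that the switches $Z_\sigma$ for $\sigma\in\mathcal A$ are \emph{active}. Together with their neighbours, they lie in $D\setminus\{o\}$. We label the vertices of each of them by
\begin{equation*}
(z_1,\ldots,z_n)\coloneqq(x_1,\ldots,x_a,y_1,\ldots,y_b,x_0).
\end{equation*}
A state is \emph{regular} if the vertices outside the active switches have colour $0$ or $1$, and if, for every $k$, the vertices labelled $z_k$ all have the same colour $\gamma_k$.

Recall that the reflected binary Gray code is a sequence $k_1,\ldots,k_{2^n-1}$ of elements of $\{1,\ldots,n\}$ with the following property; \textit{cf.} \cite[Section~7.2.1.1]{Knu}. If one starts from any point of $\F_2^n$ and changes the coordinates $k_1,k_2,\ldots$ successively, one visits every point exactly once. All the indices but one occur an even number of times in the sequence.

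\begin{lem}[Recolouring]\label{lem:recolour}
Let $\varphi$ be a regular state, $\lambda$ be a non-zero linear form on $\F_2^n$, and $k$ be an index such that $\gamma_k\in\{1,\lambda\}$. There is a silent programme with $2^{n+1}+1$ steps from $\varphi$ to the state obtained by replacing $\gamma_k$ with $\gamma_k+\lambda$, along which $S^0$ is constant.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices of $D$ other than $o$ and the vertices of the active switches. It is the union of the set $U_0$ of vertices of colour $0$ and the set $U_1$ of vertices of colour $1$. Since $n\geq2$, we can permute the indices of the Gray code so that $k$ occurs an even number of times. To \emph{toggle} a set of vertices will mean to add $\lambda$ to their colours, in a single step. To toggle $z_i$ will mean to do so in all the active switches at once. The programme is the following.
\begin{enumerate}[label={\rm(\alph*)}]
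\item Toggle $U_0$.
\item Toggle $z_{k_1},z_{k_2},\ldots,z_{k_{2^n-1}}$ successively.
\item Toggle $U$ and $z_k$ together.
\item Toggle $z_{k_1},z_{k_2},\ldots,z_{k_{2^n-1}}$ successively.
\item Toggle $U_1$.
\end{enumerate}
The vertices labelled $z_k$ are the only ones to be toggled an odd number of times, so we end at the required state. If $\lambda(\ell)=0$, and in particular if $\ell=0$, the set $S^\ell$ is constant.

Assume that $\lambda(\ell)=1$. All the active switches meet $S^\ell$ in the same subset of labels, which we call the \emph{pattern}. Step (a) is an inclusion, after which $U\subset S^\ell$. During (b), the pattern takes every value exactly once. There is thus exactly one time $t_1$ in this phase at which the pattern is full, and then $F[S^\ell]=D$. A step of (b) that ends at $t_1$ is ascending, and a step of (b) that starts at $t_1$ is descending. In any other step of (b), the larger of the two patterns is not full. By case~\eqref{sw:full} of Lemma~\ref{lem:switch}, applied to the active switches one after another, the larger complex collapses to the smaller one. So this step is both ascending and descending.

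At the end of (b), $z_k$ has recovered its colour $\gamma_k$, and $\gamma_k(\ell)=1$. Hence, step (c) only removes vertices from $S^\ell$, and it is descending. After it, $S^\ell$ is disjoint from $U$.

During (d), there is exactly one time $t_2$ at which the pattern is empty, and then $F[S^\ell]=\{o\}$. A step of (d) that ends at $t_2$ is descending, and a step of (d) that starts at $t_2$ is ascending. In any other step of (d), both patterns are non-empty, so the step is both ascending and descending by case~\eqref{sw:empty} of Lemma~\ref{lem:switch}. Finally, step (e) is an inclusion.

Altogether, the zigzag is ascending until $t_1$, is a reset between $t_1$ and $t_2$, and is ascending after $t_2$.
\end{proof}

\begin{prop}[Silent deletion]\label{prop:deletion}
Let $\Gamma'\subset\Gamma$ be two subcomplexes of\, $F_0$ that contain $o$ and are contained in $\{o\}\cup[2,m-2]^{n-1}$. There is a silent programme from $\one_\Gamma$ to $\one_{\Gamma'}$ along which the sets $S^0$ decrease, and whose length is bounded in terms of $n$ only.
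\end{prop}

\begin{proof}
We remove the simplices by decreasing dimension, in at most $n$ rounds. We may therefore assume that $\Gamma\setminus\Gamma'$ is the union of the relative interiors of a non-empty set $\mathcal A$ of maximal simplices of $\Gamma$, all of the same dimension $a$. By Proposition~\ref{prop:F}, the state $\one_\Gamma$ is regular, with $\gamma_k=1$ for $k\leq a$, $\gamma_k=0$ for $a<k<n$, and $\gamma_n=1$. We proceed as follows.
\begin{enumerate}
\item For $k\leq a$, change $\gamma_k$ from $1$ to $1+\xi_k$ by Lemma~\ref{lem:recolour}.
\item For $a<k<n$, change $\gamma_k$ from $0$ to $\xi_k$ in one step.
\item Change $\gamma_n$ from $1$ to $\xi_n$ in one step.
\item For $a<k\leq n$, change $\gamma_k$ from $\xi_k$ to $0$ by Lemma~\ref{lem:recolour}.
\item For $k\leq a$, change $\gamma_k$ from $1+\xi_k$ to $1$ in one step.
\item Give the colour $0$ to all the vertices of $\Gamma\setminus\Gamma'$ in one step.
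\end{enumerate}
We end at $\one_{\Gamma'}$. The set $S^0$ decreases in (3) and (6) and is constant otherwise. The programmes (1) and (4) are silent by Lemma~\ref{lem:recolour}. The steps (2) and (5) are silent because all the sets $S^\ell$ increase.

Let us examine (3) in an orthant $\ell\neq0$. If $\ell_n=1$, the set $S^\ell$ does not change. If $\ell_n=0$, it loses the vertex $x_0$ of each active switch, and there is an index $k<n$ with $\ell_k=1$. If $k\leq a$, then $S^\ell$ misses $x_k$. If $k>a$, then $S^\ell$ contains $y_{k-a}$. Moreover, the vertices $u_1,\ldots,u_a$ have colour $1$, and the vertices of $\Lambda$ other than the $y_j$ have colour $0$, by point~\eqref{F:link} of Proposition~\ref{prop:F}. Case~\eqref{sw:cut} of Lemma~\ref{lem:switch} shows that the step is a collapse.

Before step (6), all colours are constant, and $F[S^\ell]$ is obtained from $\Gamma$ by removing the open star of $x_0$ in each $\sigma\in\mathcal A$. If $a=0$, this is already $\Gamma'$. Otherwise, the closed star is an $a$-ball in the interior of $\sigma$, and $\sigma$ is maximal in $\Gamma$. By point~\eqref{PL:ball} of Proposition~\ref{prop:PL}, we have $F[S^\ell]\searrow\Gamma'$, so step (6) is silent too.
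\end{proof}

\section{Universality}

\begin{thm}[Universality]\label{thm:main}
There is a constant $C$, depending only on $P$, with the following property. Let $M\subset\R^n$ be a non-empty compact smooth hypersurface without boundary, contained in a ball of radius $R$ and of reach at least $\rho$. For every even integer $d\geq CR/\rho$, there are a convex lattice triangulation of\, $dP$ and a sign distribution $\varepsilon$ such that $\X$ is isotopic to $M$.
\end{thm}

\begin{proof}
The implied constants below only depend on $n$. Note that $\rho\leq R$. After a dilatation of ratio $\rho_0/\rho$ and a generic translation, $M$ satisfies the hypotheses of Proposition~\ref{prop:smooth} for an integer $m=O(R/\rho)$. Let $(\Gamma_t)$ be the zigzag that this proposition provides, and let $\Gamma_N$ be its last non-empty term. We choose a vertex $v$ of $\Gamma_N$ and a simple edge path $J$ of $F_0$ from $o$ to $v$ inside $D$. We consider the zigzag
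\begin{equation}\label{eq:zigzag}
\{o\},\quad\Gamma_1\cup\{o\},\quad\ldots,\quad\Gamma_N\cup\{o\},\quad\{o,v\},\quad J.
\end{equation}
Its telescope is $\Tel(\Gamma_t)$ with an arc attached by one end. This arc goes up from $(v,N)$, follows $J$, and comes down the time axis $\{o\}\times\R$.

\medskip\noindent\emph{The triangulation.} We realise each increasing step of \eqref{eq:zigzag} by a single step between the corresponding states, and each decreasing step by Proposition~\ref{prop:deletion}. We obtain a silent programme $(\varphi^t)_{0\leq t\leq T}$ from $\one_{\{o\}}$ to $\one_J$, with $T=O(m)$. Let $B=[0,m]^{n-1}\times[0,T+1]$. We give the vertex $(w,t)$ of $K_F$ in $B$ the colour $\varphi^t_w$ if $t\leq T$, and the colour $0$ if $t=T+1$. On $\partial B$, the vertices of $\{o\}\times[0,T]$ have colour $1$, and all the others have colour $0$.

Proposition~\ref{prop:realisation} realises these colours on a convex lattice triangulation of $cB$, where $c$ only depends on $n$. If $C$ is large enough in terms of $P$, the box $cB$ lies in $dP$ and avoids its far facets. We add the non-zero vertices of $dP$ one after another, joining each of them to the boundary simplices that it sees. This placing procedure preserves convexity, \textit{cf.} \cite[Section~4.3]{DRS}, and yields a triangulation $K$ of $dP$. Since $d$ is even, we can give the colour $0$ to the added vertices. Every added simplex contains one of them.

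\medskip\noindent\emph{The isotopy type.} Let $K^+$ be the full subcomplex of $\bigcup_\ell s_\ell(K)$ on the positive vertices. It lies in the affine chart, and $\X$ is the boundary of a regular neighbourhood of $K^+$, by point~\eqref{PL:nbhd} of Proposition~\ref{prop:PL}. We have $K^+=\bigcup_\ell s_\ell(K^+_\ell)$, where $K^+_\ell$ is the image of
\begin{equation*}
K_F\Big[\,\bigcup_{t=0}^TS^\ell(\varphi^t)\times\{t\}\Big]
\end{equation*}
by the isomorphism of Proposition~\ref{prop:realisation}. Each $K^+_\ell$ meets the coordinate hyperplanes exactly along the segment $I\coloneqq\{o\}\times[0,cT]$. Therefore, collapses of the $K^+_\ell$ that keep $I$ can be performed in the different orthants independently.

By Lemma~\ref{lem:staircase}, $K^+_\ell$ collapses to the image of the telescope of $(F[S^\ell(\varphi^t)])_t$. If $\ell\neq0$, this zigzag is silent, starts at $\{o\}$, and ends at $J$. So $K^+_\ell\searrow I$ by Corollary~\ref{cor:silent}.

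If $\ell=0$, this zigzag is obtained from \eqref{eq:zigzag} by replacing each decreasing step with a decreasing sequence. We apply Lemma~\ref{lem:ascending} to each of these sequences, read backwards. It follows that the telescope collapses to the telescope of \eqref{eq:zigzag}, with some of its time intervals stretched.

Consequently, $K^+$ collapses to a copy of the telescope of \eqref{eq:zigzag} whose arc is prolonged by $-I$. We collapse this arc. What remains is the image of $\Tel(\Gamma_t)$ by an orientation-preserving PL embedding of a box in the affine chart. By point~\eqref{PL:unique} of Proposition~\ref{prop:PL} and by Proposition~\ref{prop:smooth}, the hypersurface $\X$ is isotopic to $M$.
\end{proof}

\begin{prop}\label{prop:optimal}
There is a constant $C'>0$, depending only on $P$, and there are hypersurfaces $M$ with arbitrarily large ratio $R/\rho$ that are not isotopic to any T-hypersurface of\, $\R(dP)$, convex or not, with $d\leq C'R/\rho$.
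\end{prop}

\begin{proof}
Let $M$ be the union of the $k^n$ unit spheres centred at the points of $\{4,8,\ldots,4k\}^n$. It has reach $\rho=1$ and lies in a ball of radius $R=2k\sqrt n$. Its complement has more than $k^n$ components. Each component of the complement of a T-hypersurface contains a copy of a vertex of the triangulation. Hence, $k^n\leq2^n\,|dP\cap\Z^n|=O(d^n)$.
\end{proof}

\begin{rem}\label{rem:bounded}
In the proof of Theorem~\ref{thm:main}, we may enlarge $B$ to a cube, using the colour $0$ on the additional vertices. If $P$ is the unit cube, we can then take $dP=cB$, and no vertex has to be placed. Thus, every compact smooth hypersurface of $\R^n$ is isotopic to a convex T-hypersurface of $\mathbb P^1(\R)^n$ built on simplices whose diameters, and hence volumes, are bounded in terms of $n$ only.
\end{rem}

Every construction of smooth hypersurfaces now gives T-hypersurfaces. Here is an example.

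\begin{cor}
If $n\geq5$, every finitely presented group is the fundamental group of a connected convex T-hypersurface of\, $\mathbb P^n(\R)$, in every sufficiently large even degree.
\end{cor}

\begin{proof}
Embed a finite connected $2$-complex with this fundamental group in $\R^n$. It has codimension at least $3$, so, by general position, the boundary of a smooth regular neighbourhood is connected and has the same fundamental group. Apply Theorem~\ref{thm:main} to this boundary.
\end{proof}

Two questions remain. The first is whether Theorem~\ref{thm:main} extends to all smooth hypersurfaces of $\mathbb P^n(\R)$. Our construction needs $2^n-1$ orthants that are free to be reset, and it does not apply when the topology is spread over several of them. The second is whether, for even $n$, where the obstruction of \cite{Ber} is void, the triangulation can be chosen to be primitive.

\end{document}
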